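# Folding the Möbius board: a short proof of Perkinson's domino bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkinson recently gave a bijection between the domino tilings of the $2m\times 2n$ Möbius board and the tilings of the $2m\times 2n$ rectangle with a chosen set of marked dominoes. We give a much shorter proof of his theorem. Direct each domino from black to white and apply the map $z\mapsto z^2$. A tiling becomes a family of disjoint directed paths and cycles in a disk, and the bijection becomes reversal of paths.

## 1. The theorem

Fix $m,n\ge 1$. The board has cells $(r,c)$ with $1\le r\le 2m$ and $1\le c\le 2n$. Write $\bar r=2m+1-r$. A *domino* is either a pair of cells sharing a side or one of the *seam dominoes*
$$s_b=\{(b,2n),(\bar b,1)\},\qquad 1\le b\le 2m .$$
A *tiling* (of the Möbius board) is a set of dominoes covering every cell exactly once. It is *ordinary* if it has no seam domino, that is, if it tiles the rectangle. The domino $h_b=\{(b,2n-1),(b,2n)\}$ is *marked* if $b$ is even.

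Let $\tau$ be the involution that fixes the cells of the last column and sends every other cell $(r,c)$ to $(\bar r,2n-c)$. It fixes the dominoes within the last column, exchanges $h_b$ with $s_b$, and acts on the remaining dominoes by a half-turn.

For a marked domino $d$ of an ordinary tiling $T$, let $C_d$ be the component containing $d$ of the symmetric difference $T\mathbin{\triangle}\tau T$, viewed as a graph on the cells. This is Perkinson's *seam cycle* through $d$.

**Theorem 1** (Perkinson [7, Theorem 11]). *The map*
$$\Phi(T,M)=T\mathbin{\triangle}\bigcup_{d\in M}C_d$$
*is a bijection from the pairs $(T,M)$, where $T$ is an ordinary tiling and $M$ is a set of marked dominoes of $T$, to the tilings of the Möbius board.*

In particular, if $k(T)$ is the number of marked dominoes of $T$, then
$$\#\{\text{tilings of the Möbius board}\}=\sum_{T\text{ ordinary}}2^{k(T)}. \tag{1}$$

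**Previous work.** Florescu, Morar, Perkinson, Salter and Xu [3] found (1) by evaluating the right side with sandpile groups and comparing the result with the product formula of Lu and Wu [6]. They asked for a bijection. Boards two cells wide were treated combinatorially by belcastro [1]. Perkinson's proof of Theorem 1, the only one I know, analyzes the seam cycles through eight lemmas and two propositions.

**What is new.** We prove the same theorem, for the same map and all $m,n\ge1$, by encoding tilings as systems of directed paths in a disk. The encoding removes the need for the structure theory of seam cycles, the global color count, and the two-case separation lemma of [7]. It also yields a weighted version of (1) for general symmetric graphs (Theorem 2).

The only outside fact we use is a standard consequence of the Jordan curve theorem, on which [7] also relies:

> **(J)** Two disjoint arcs in a closed disk cannot have ends that alternate around its boundary.

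**Sources of the ideas.** The involution $\tau$, and the use of planarity to pair even rows with odd rows, come from [7]. Turning a matching of a mirror-symmetric plane graph into paths between the vertices on the axis is the idea behind Ciucu's factorization theorem [2]. Quotients by rotations and by color-reversing involutions were used to count matchings by Jockusch [4] and Kuperberg [5].

## 2. Proof of Theorem 1

### Step 1. Fold the board

Add a column $0$, and regard $(\bar b,0)$ as a second copy of the cell $(b,2n)$. Place $(r,c)$ at the complex number
$$z=(c-n)+i\left(m+\tfrac12-r\right),$$
and color this point black if $r+c$ is even and white otherwise. The half-turn $z\mapsto -z$ sends $(r,c)$ to $(\bar r,2n-c)$, so it exchanges the colors.

Draw each domino as the unit segment between its cells, using for $s_b$ the segment between $(\bar b,0)$ and $(\bar b,1)$. Direct every segment from black to white.

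Now apply $z\mapsto z^2$, which identifies $z$ with $-z$ and makes no other identifications. Call the images of the grid points *vertices*. The image of $(b,2n)$ is the *terminal* $t_b$, which is *even* or *odd* according to $b$. The other vertices are *inner*. Each domino becomes an *arrow* between vertices, possibly a loop. Three facts can be read off from the construction.

* **(A)** An inner vertex is the image of one black cell and one white cell. The arrows leaving it are the dominoes covering the black cell. The arrows entering it are the dominoes covering the white cell.
* **(B)** The arrows at $t_b$ are the dominoes covering $(b,2n)$. Except for $s_b$, they leave $t_b$ if $b$ is even and enter it if $b$ is odd. The arrow $s_b$ does the opposite.
* **(C)** If $d$ does not lie within the last column, then $\tau d$ is the arrow $d$ reversed, because the half-turn exchanges their segments.

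By (A) and (B), a set of dominoes is a tiling exactly when it has one arrow into and one arrow out of each inner vertex, and one arrow at each terminal. In other words:

> *The tilings are the sets of arrows that form vertex-disjoint directed paths and cycles covering all vertices, the ends of the paths being exactly the terminals.*

Cycles of length one or two are allowed.

### Step 2. Every path joins an even terminal to an odd one

If $z=x+iy$ and $w=z^2$, then $|w|+\operatorname{Re}w=2x^2$ and $|w|-\operatorname{Re}w=2y^2$. So the rectangle $|x|\le n$, $|y|\le m$, which contains our drawing, is mapped onto the convex lens
$$|w|+\operatorname{Re}w\le 2n^2,\qquad |w|-\operatorname{Re}w\le 2m^2 .$$
This is a closed topological disk with $t_1,\dots,t_{2m}$ in order on its boundary.

If the images of two unit grid segments $\sigma,\sigma'$ meet, then $\sigma$ meets $\sigma'$ or $-\sigma'$, and so shares an end with it. Thus arrows with no common vertex do not meet, and the paths of a tiling are disjoint arcs in the disk.

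Suppose one of these paths has ends $t_a$ and $t_b$, with $a<b$. By (J), the other paths pair $t_{a+1},\dots,t_{b-1}$ among themselves. Hence $b-a$ is odd.

### Step 3. Reverse paths

Call a path *forward* if it runs from an even terminal to an odd one, and *backward* if it runs from odd to even. By (B), a forward path contains no seam domino, while a backward path begins and ends with one. So **a tiling is ordinary exactly when all its paths are forward.**

A domino within the last column is a forward path by itself. Call all other paths *long*. By (C), replacing a long path $P$ by $\tau P$ reverses it and gives another tiling. Therefore every tiling arises in exactly one way by reversing a set of long paths in an ordinary tiling: the reversed paths must be its backward paths, and reversing these again recovers the ordinary tiling.

In an ordinary tiling $T$, one path starts at each even terminal $t_b$. Its first domino either lies within the last column or is the marked domino $h_b$. So each marked domino $d$ of $T$ begins a long path $P_d$, and these are all the long paths. Hence
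$$(T,M)\longmapsto \bigl(T\text{ with }P_d\text{ reversed for each }d\in M\bigr) \tag{2}$$
is a bijection from the pairs $(T,M)$ to the tilings. This already proves (1).

### Step 4. The bijection (2) is $\Phi$

Let $P=P_d=(d_1,\dots,d_\ell)$, and let $X$ be the set of cells that map to vertices of $P$. By (A) and (B), each of $P\subseteq T$ and $\tau P\subseteq\tau T$ tiles $X$. They have no domino in common, being the two directions of a path. So the dominoes of $T\mathbin{\triangle}\tau T$ that touch $X$ are exactly those of $P\cup\tau P$.

This set is connected. Indeed, $d_1$ and $\tau d_1$ share a cell by (B), and by (A) each $d_{i+1}$ shares a cell with $\tau d_i$, and each $\tau d_{i+1}$ with $d_i$. Hence $C_d=P\cup\tau P$, a cycle containing $d$ and the seam domino $\tau d$. Taking the symmetric difference with $C_d$ replaces $P$ by $\tau P$, so (2) is $\Phi$. $\qquad\blacksquare$

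## 3. Complements

Nothing in this section is needed for Theorem 1.

### An example

Below are two tilings of the $4\times4$ board, with each cell labeled by its vertex. The two cells over an inner vertex carry the same letter, a capital on the black cell.

```
  E   f   G---t1          E   f---G   t1--
  |   |                   |
  j   Q   y---t2          j   Q---y   t2--

  Y---q   J   t3        --Y   q   J   t3
          |   |               |   |   |
  g---F   e   t4        --g   F   e   t4
```

The ordinary tiling $T$ on the left consists of the cycle $e\to j\to e$, the path $t_4\to t_3$, and the long path
$$t_2\to y\to q\to f\to g\to t_1 .$$
Reversing the long path gives the tiling $\Phi(T,\{h_2\})$ on the right, which uses $s_1$ and $s_2$.

### Comparison with the original proof

| In [7] | After folding |
|---|---|
| Seam cycles are $\tau$-invariant, are reflected by $\tau$, contain exactly two seam dominoes, and survive shifting (Lemmas 1, 4, 5 and Proposition 3). | A graph with degrees 1 and 2 consists of paths and cycles. |
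| A color count, applied before and after a shift, shows that a tiling uses both seam dominoes of a seam cycle or neither (Lemmas 6, 7). | A directed path leaves one of its ends and enters the other. |
| Each seam cycle is cut into two strands, separation is proved in two cases, and vertical dominoes are paired separately (Lemmas 8, 9). | Each path is one arc in a disk, and there are no cases. |

The intermediate propositions of [7] also follow. Step 4 applies to any long path of any tiling $S$, and every $h_b$ or $s_b$ in $S$ lies on a long path. So the seam cycles of $S$, defined as the components of $S\mathbin{\triangle}\tau S$ containing a seam domino, are the sets $P\cup\tau P$ with $P$ long. Propositions 3 and 10 of [7] then restate Step 3.

### General graphs

The proof used only planarity and the color-reversing half-turn. It therefore gives a Möbius analogue of Ciucu's theorem [2]. For a graph $G$ with edge weights, let $Z(G)$ be the sum, over its perfect matchings, of the product of the edge weights.

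**Theorem 2.** *Let $H$ be a finite weighted bipartite graph drawn without crossings in a rectangle centered at $0$. Suppose that $z\mapsto-z$ preserves the drawing and the weights and exchanges the colors. Suppose also that the drawing meets the right side of the rectangle exactly in vertices $x_1,\dots,x_{2m}$, in this order.*

*Form $H^{\mathrm{mob}}$ by identifying each $x_b$ with $-x_b$, keeping parallel edges. Form the plane graph $H^{\mathrm{cut}}$ by deleting from $H$ one vertex of each pair $\pm x_b$: the white one if $b$ is even, and the black one if $b$ is odd. Then*
$$Z(H^{\mathrm{mob}})=2^m\,Z(H^{\mathrm{cut}}).$$

*Proof.* Direct the edges from black to white and apply $z\mapsto z^2$. As in Steps 1 and 2, the perfect matchings of $H^{\mathrm{mob}}$ become the spanning systems of disjoint directed paths and cycles whose path ends are the terminals $t_b=x_b^2$. Each of the $m$ paths joins an even terminal to an odd one.

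The deletions remove the arrows that enter even terminals and those that leave odd terminals. So the perfect matchings of $H^{\mathrm{cut}}$ are the systems in which all paths are forward. Here every path can be reversed, by replacing each of its edges $e$ with $-e$, and this preserves the weight. The $m$ paths can be reversed independently, which gives the factor $2^m$. $\qquad\blacksquare$

To recover (1), let $H$ be the grid on columns $0,\dots,2n$. Bend the vertical edges of the two outer columns slightly inward and give them weight $\frac12$, leaving all other weights equal to $1$. Then $Z(H^{\mathrm{mob}})$ counts the tilings of the Möbius board, and $H^{\mathrm{cut}}$ is $H$ without column $0$. An ordinary tiling $T$ has $m-k(T)$ dominoes within the last column, so it contributes $2^m\cdot2^{-(m-k(T))}=2^{k(T)}$ to the right side.
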